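\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\tr{\operatorname{tr}}
\newcommand\str{\operatorname{str}}
\newcommand\End{\operatorname{End}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Comp{\mathbb{C}}
\newcommand\Int{\mathbb{Z}}
\newcommand\ASM{\mathcal{A}}
\newcommand\GL{\mathbf{GL}}
\newcommand\Symp{\mathbf{Sp}}
\newcommand\cE{\mathcal{E}}
\newcommand\bK{\mathbb{K}}
\newcommand\bM{\mathbb{M}}
\newcommand\bT{\mathbb{T}}

\title{Alternating Sign Matrices and Matrix Factorizations\\ of the Cubic Trace Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Okada expressed the numbers of alternating sign matrices (ASMs) in several symmetry classes through irreducible representations of classical groups, and asked for an intrinsic reason. We show that his representations of the general linear and symplectic groups play the role of spin modules for the cubic form $\tr M^3$. We construct an equivariant matrix factorization of this form on each of them, and determine exactly the smallest size of an equivariant factorization. For $2n\times 2n$ matrices it is $2^{n-1}3^{n(n-1)/2}$ times the number of ASMs of order $n$, and it is attained only on Okada's representation. The character of this factorization is the partition function of square ice, and the number of ASMs is the absolute value of a Lefschetz number attached to it. For symplectic groups the minimal sizes are given by vertically symmetric, and by vertically and horizontally symmetric, ASMs.
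\end{abstract}

\section{Introduction}

A square matrix with entries in $\{0,1,-1\}$ is an {\it alternating sign matrix} (ASM) if the nonzero entries of each row and each column read $1,-1,1,\dots,-1,1$. We write $\ASM_n$ for the set of ASMs of order $n$. The superscripts VS, VHS and DAS select those fixed by the reflection in the vertical axis, in both axes, and in both diagonals.

The product formula for $\#\ASM_n$ conjectured by Mills, Robbins and Rumsey \cite{MRR} was proved by Zeilberger \cite{Z} and Kuperberg \cite{K1}, and Kuperberg \cite{K2} extended his square ice method to symmetry classes. Okada \cite{O} then found that, at a cube root of unity, the partition functions are products of irreducible characters. Let
$$
\delta_m=(\dots,2,2,1,1,0,0)\qquad(m\text{ entries}),
$$
and let $G(\lambda)$ be the irreducible $G$-module with highest weight $\lambda$.

\begin{theorem}[Okada \cite{O}; the second line was conjectured there and proved in \cite{BFK}]\label{known}
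\begin{align*}
\dim\GL_{2n}(\delta_{2n})&=3^{n(n-1)/2}\,\#\ASM_n,\\
\dim\GL_{2n+1}(\delta_{2n+1})&=3^{n(n-1)/2}\,\#\ASM^{\rm DAS}_{2n+1},\\
\dim\Symp_{4n}(\delta_{2n})&=3^{n(n-1)}\,\#\ASM^{\rm VS}_{2n+1},\\
\dim\Symp_{4n+2}(\delta_{2n+1})&=3^{n^2}\,\#\ASM^{\rm VHS}_{4n+3}\big/\#\ASM^{\rm VS}_{2n+1}.
\end{align*}
\end{theorem}

Okada ended his paper by asking why characters of classical groups should occur at all. The usual answer is that the partition function and the character obey the same degree bound and the same vanishing condition, the {\it wheel condition} \cite{St,RS,DZ}; see also \cite{FJMM}. This identifies two polynomials, but it gives no role to the group or to the module.

We give an answer in which the module itself appears. The model is a theorem of Kostant \cite{Ko}. The smallest way to write the quadratic form $\tr M^2$ as the square of an odd linear matrix is Clifford multiplication on the spin module. Up to a central character, this module is a multiple of $\GL_m(m-1,\dots,1,0)$, whose dimension $2^{m(m-1)/2}$ is the $2$-enumeration of ASMs. We show that the ordinary enumeration arises in the same way from $\tr M^3$.

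Let $m\ge2$. We consider two cases:
\begin{itemize}
\item[(A)] $G=\GL_m$, and $J$ is the space of all $m\times m$ matrices.
\item[(C)] $G=\Symp_{2m}$, and $J$ is the space of $2m\times2m$ matrices that are self-adjoint for the symplectic form.
\end{itemize}
The group acts on $J$ by conjugation. A {\it factorization} is a nonzero finite-dimensional space $E=E_0\oplus E_1$ with a polynomial map $d:J\to\End E$ such that $d(M)$ exchanges $E_0$ and $E_1$, and
$$
d(M)^2=\tr M^3\cdot1,\qquad d(0)=0.
$$
This is a reduced matrix factorization in the sense of Eisenbud \cite{E}. Its {\it size} is $\dim E_0=\dim E_1$. It is {\it equivariant} if $E_0$ and $E_1$ are rational $G$-modules and $d$ commutes with $G$.

\begin{theorem}\label{main}
Put $r=\lceil m/2\rceil$. The smallest size of an equivariant factorization of $\tr M^3$ is
$$
2^{r-1}\dim G(\delta_m).
$$
In every equivariant factorization of this size, $E$ is a sum of $2^r$ copies of $G(\delta_m)$, up to duality and a power of the determinant in case (A). In particular, the smallest size is
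\begin{itemize}
\item[(1)] $2^{n-1}3^{n(n-1)/2}\,\#\ASM_n$ for $\GL_{2n}$,
\item[(2)] $2^{n}3^{n(n-1)/2}\,\#\ASM^{\rm DAS}_{2n+1}$ for $\GL_{2n+1}$,
\item[(3)] $2^{n-1}3^{n(n-1)}\,\#\ASM^{\rm VS}_{2n+1}$ for $\Symp_{4n}$,
\item[(4)] $2^{n}3^{n^2}\,\#\ASM^{\rm VHS}_{4n+3}/\#\ASM^{\rm VS}_{2n+1}$ for $\Symp_{4n+2}$.
\end{itemize}
\end{theorem}

We construct a factorization $S$ of this size. The cubic form is also invariant under $M\mapsto\omega M$, where $\omega=e^{2\pi i/3}$, and this symmetry lifts to an automorphism $\gamma$ of $S$. We write $\str$ for the trace on the even part minus the trace on the odd part.

\begin{theorem}\label{main2}
Let $G=\GL_{2n}$.
\begin{itemize}
\item[(1)] The function $g\mapsto\str(\gamma g\,|\,S)$ is $(1-\omega)^n$ times the partition function of square ice with domain wall boundary at the cube root of unity. The $2n$ spectral parameters are the eigenvalues of $g$.
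\item[(2)] There are $n^2$-dimensional subspaces of $J$ on which $\tr M^3$ vanishes and which contain no $M\ne0$ with $M^2=0$. On any such subspace $S$ becomes a complex with finite-dimensional homology $H$, and
$$
\#\ASM_n=|\str(\gamma\,|\,H)|.
$$
\end{itemize}
\end{theorem}

Thus each ingredient of Okada's formula for $\#\ASM_n$ comes from the cubic form. The group and the root of unity are its symmetries. The highest weight is forced by minimality. The power of $3$ comes from the codimension $2n^2$ of the singular locus $M^2=0$.

The first members of the series have classical counterparts. For $\GL_3$, $\GL_4$, $\Symp_6$ and $\Symp_8$, our construction restricts on traceless matrices to factorizations of sizes $3$, $6$, $6$ and $27$. These are the sizes of the known factorizations of the determinant, the Pfaffian and the Cartan cubic; see \cite{Ma,KS}, and \cite{AM} for other equivariant examples. We know of no earlier construction of the infinite series, or of the lower bound.

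The construction uses the commuting transfer matrices of Yangians and twisted Yangians \cite{Sk,NO}. In case (A) they belong to Hausel's big algebra \cite{H}. The cubic relation that we find among them was suggested by the no-monodromy conditions for opers in \cite{FFR}, but our proof does not use opers.

Section~2 states the precise results. Section~3 collects the identities for transfer matrices, and Section~4 contains the proofs. Section~5 lists what remains open.

\section{Matrix factorizations and classical group characters}

Let $U=\Comp^N$ be the defining module, so that $N=m$ in case (A) and $N=2m$ in case (C). For a dominant weight $\lambda$ put $l_i=\lambda_i+m+1-i$. The set of {\it exponents} of $\lambda$ is
$$
\cE(\lambda)=\{l_1,\dots,l_m\}\quad\text{in case (A)},\qquad
\cE(\lambda)=\{\pm l_1,\dots,\pm l_m\}\quad\text{in case (C)}.
$$
For $\lambda=\delta_m$, the $l_i$ are the first $m$ positive integers not divisible by $3$.

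In case (A) we also consider $\delta_m^+=(\dots,3,3,2,2,1)$, whose exponents are $2,4,5,7,\dots$. Up to a power of the determinant, $\GL_{2n}(\delta^+_{2n})$ is the second module in Okada's formulae for half-turn and quarter-turn symmetric ASMs.

A {\it staircase module} is either $G(\delta_m)$, with $r=\lceil m/2\rceil$, or $\GL_m(\delta_m^+)$, with $r=\lceil(m+1)/2\rceil$. In all cases the exponents are consecutive elements of $\Int\setminus3\Int$.

\begin{theorem}\label{identity}
Let $V$ be a staircase module. There are equivariant linear maps $L_1,\dots,L_r$ and equivariant quadratic maps $B_1,\dots,B_r$ from $J$ to $\End V$ such that, for every $M\in J$, the $2r$ operators $L_i(M)$, $B_i(M)$ commute and
$$
\sum_{i=1}^rL_i(M)B_i(M)=\tr M^3\cdot1_V .
$$
\end{theorem}

Let $\xi_i$ and $\xi_i^*$ be exterior multiplication and contraction on $\bigwedge\Comp^r$. Then
\begin{equation}\label{spinor}
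S=V\otimes\textstyle\bigwedge\Comp^r,\qquad
\displaystyle d(M)=\sum_{i=1}^r\bigl(L_i(M)\otimes\xi_i+B_i(M)\otimes\xi_i^*\bigr)
\end{equation}
is an equivariant factorization of size $2^{r-1}\dim V$. Theorem~\ref{main} follows from this, Theorem~\ref{known} and the next statement.

\begin{theorem}\label{lower}
Put $r=\lceil m/2\rceil$. Every equivariant factorization satisfies $\dim E\ge2^r\dim G(\delta_m)$. If equality holds, then $E$ is a multiple of $G(\delta_m)$, up to duality and a power of the determinant in case (A).
\end{theorem}

A {\it grading} of a factorization is an even automorphism $\gamma$ of $E$ with
$$
\gamma^3=1,\qquad\gamma\,d(M)\,\gamma^{-1}=d(\omega M).
$$
If $E$ is equivariant, we require $\gamma$ to commute with $G$, and call $\chi_E(g)=\str(\gamma g)$ the {\it character} of $E$. On $S$ we let $\gamma$ act by $\omega^k$ on $V\otimes\bigwedge^k\Comp^r$. Then
\begin{equation}\label{charS}
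\chi_S(g)=(1-\omega)^r\tr(g\,|\,V).
\end{equation}

We now recall square ice. For $(a_{ij})\in\ASM_n$ put $p_{ij}=\sum_{k<j}a_{ik}$ and $q_{ij}=\sum_{k<i}a_{kj}$. With $\eta=e^{\pi i/6}$, give the position $(i,j)$ the weight
$$
\begin{array}{c|c|c|c}
a_{ij}=1&a_{ij}=-1&a_{ij}=0,\ p_{ij}=q_{ij}&a_{ij}=0,\ p_{ij}\ne q_{ij}\\ \hline
1&3x_iy_j&\eta(x_i-\omega y_j)&\eta^{-1}(x_i-\omega^2y_j)
\end{array}
$$
Let $Z_n(x,y)$ be the sum over $\ASM_n$ of the products of these weights. It is the partition function of \cite{K1,O} at the cube root of unity, in polynomial normalization. By the Yang--Baxter equation it is symmetric in $y_1,\dots,y_n$ \cite{K1}. When all variables equal $1$, each zero has weight $\sqrt3$, so that
\begin{equation}\label{Zone}
Z_n(1,\dots,1)=3^{n(n-1)/2}\,\#\ASM_n.
\end{equation}
The next theorem contains Theorem~\ref{main2}.

\begin{theorem}\label{ice}
Let $G=\GL_{2n}$, and let $S$ be built on $V=G(\delta_{2n})$.
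\begin{itemize}
\item[(1)] Let $E$ be a graded equivariant factorization whose character is a polynomial of degree less than $n$ in each eigenvalue of $g$. Then $\chi_E(\diag(x,y))$ is a constant multiple of $Z_n(x,y)$. For $E=S$ the constant is $(1-\omega)^n$.
\item[(2)] There is a subspace $\mathfrak s\subset J$ of dimension $n^2$ on which $\tr M^3=0$ and which contains no $M\ne0$ with $M^2=0$. For any such $\mathfrak s$ and any graded factorization $E$, equivariant or not, the homology $H$ of $(E\otimes\Comp[\mathfrak s],d)$ is finite-dimensional and
$$
\str(\gamma\,|\,E)=(1-\omega^{-1})^{n^2}\str(\gamma\,|\,H).
$$
For $E=S$ we have $|\str(\gamma\,|\,H)|=\#\ASM_n$.
\end{itemize}
\end{theorem}

\begin{remark}
For $G=\Symp_{4n}$, formula (\ref{charS}) and the results of \cite{O} identify $\chi_S$, up to a constant, with the partition functions of vertically symmetric and of off-diagonally symmetric ASMs.
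\end{remark}

\section{Transfer matrix identities}

In this section $V$ is a staircase module with set of exponents $\cE$. In case (C) we assume $m\ge3$, so that $V$ is nontrivial. Subscripts name the copies of $U$ in $U^{\otimes k}\otimes V$ on which an operator acts. Traces are taken over copies of $U$ only, and have values in $\End V$.

Let $P$ be the flip of $U\otimes U$. In case (A) put $Q=0$. In case (C), let $A\mapsto A^t$ be the symplectic adjoint on $\End U$, and let $Q$ be obtained from $P$ by applying $t$ to one factor. For $A\in\End U$ we then have
\begin{equation}\label{Q}
\begin{gathered}
Q^2=NQ,\qquad PQ=QP=-Q,\qquad \tr_1Q=1,\qquad Q_{12}Q_{13}=P_{23}Q_{13},\\
A_1Q=A_2^tQ,\qquad QA_1=QA_2^t,\qquad QA_1Q=(\tr A)Q .
\end{gathered}
\end{equation}

Let $e_{ij}$ be the matrix units. Define operators $F$ and $X=F+\kappa$ on $U\otimes V$ by
\begin{align*}
\text{(A)}\quad&F=\sum_{i,j}e_{ij}\otimes e_{ji},&\kappa&=N+\tfrac12,\\
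\text{(C)}\quad&F=\sum_{i,j}e_{ij}\otimes(e_{ji}-e_{ji}^t),&\kappa&=\tfrac12(N+1),
\end{align*}
where the second factor acts through the Lie algebra. In case (C) we have $F^t=-F$. The same formulae make sense for any $G$-module, and give $F=P-Q$ on $U\otimes U$. The Pieri rule and the eigenvalues of the Casimir element give the following standard description.

\begin{quote}
The summands of $U\otimes G(\lambda)$ correspond to those $e\in\cE(\lambda)$ with $e+1\notin\cE(\lambda)$, excluding $e=-1$ in case (C). The exponents of the summand are obtained by replacing $e$ by $e+1$, and in case (C) also $-e$ by $-e-1$. On this summand $X$ acts by $e+\frac12$.
\end{quote}

We call this replacement a {\it step at $e$}. Let $\Sigma$ be the spectrum of $X$ on $U\otimes V$. Put $e_0=\max\cE$ and $c_0=e_0+\frac12$. The description above gives three facts.
\begin{itemize}
\item[(a)] Every $c\in\Sigma\setminus\{c_0\}$ lies in $\frac52+3\Int$. Either $c_0\in\frac52+3\Int$ ({\it type I}), or $c_0\in\frac32+3\Int$ and $e_0-1\notin\cE$ ({\it type II}).
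\item[(b)] No two elements of $\Sigma$ differ by $1$. If $c,c-2\in\Sigma$, then the type is II and $c=c_0$.
\item[(c)] In case (A), $\#\Sigma=r$. In case (C), $\#\Sigma=2r-1$ and $|c|\ge\frac52$ for all $c\in\Sigma$.
\end{itemize}

The operators $Y_a=X_a+\sum_{b<a}(P_{ba}-Q_{ba})$ on $U^{\otimes k}\otimes V$ commute, because $Y_a$ is the operator $X$ for the module $U^{\otimes(a-1)}\otimes V$. Their joint eigenvalues are read off from sequences of $k$ steps.

\begin{lemma}\label{strings}
Let $w\in U^{\otimes k}\otimes V$ be nonzero, with $X_1w=cw$ and $c=e+\frac12$.
\begin{itemize}
\item[(1)] If $k=2$ and $w\in S^2U\otimes V$, then $c=c_0$.
\item[(2)] If $k=2$ and $w\in\bigwedge^2U\otimes V$, then $e-1\in\cE$.
\item[(3)] If $k=3$, then $w\notin\bigwedge^3U\otimes V$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $w$ is symmetric or alternating. Then $X_aw=cw$ for all $a$.

We claim that $Q_{ab}w=0$; only case (C) needs proof. We have $Y_2w=(c\pm1)w-Q_{12}w$, and $Y_2$ commutes with $X_1$. Hence $X_1Q_{12}w=cQ_{12}w$. The image of $Q$ is spanned by an invariant tensor $\Omega$. If $\Omega\otimes v$ is an eigenvector of $F_1$, then the matrix $F$ acts on $v$ as a scalar matrix. Since $F^t=-F$, the scalar is zero. Thus $v$ is invariant, and $v=0$. This proves the claim.

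Consequently $Y_aw=(c\pm(a-1))w$. In the symmetric case there are successive steps at $e$ and $e+1$. If $e\ne e_0$, then $e+2\in\cE$. It is still an exponent after the first step, because $e\ne-1$ in case (C). This forbids the second step, and proves (1).

In the alternating case there are successive steps at $e,e-1,\dots,e-k+1$. The first step creates only $e+1$, and $-e-1$ in case (C). Neither equals $e-1$, which proves (2). The second step creates only $e$, and $-e$ in case (C). No created exponent equals $e-2$, since in case (C) there is no step at $e=1$. So for $k=3$ we would have $e,e-1,e-2\in\cE$. This is impossible, as one of them is divisible by $3$.
\end{proof}

Put $K(u)=(u-X)^{-1}$. It has simple poles at the points $c\in\Sigma$, and its residues are the projections onto the eigenspaces. For parameters $u_1,u_2,\dots$ write
$$
K_a=K(u_a)_a,\qquad R_{ab}=u_a-u_b-P_{ab},\qquad
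\rho^\pm_{ab}=1\pm\frac{Q_{ab}}{u_a+u_b}.
$$
The next two lemmas are the formalism of Sklyanin \cite{Sk} and Nazarov--Olshanski \cite{NO}. We prove them in the normalization that we need.

\begin{lemma}\label{exchange}
For $M\in J$ we have
\begin{gather}
K_1\rho^-_{12}K_2\,R_{12}=R_{12}\,K_2\rho^-_{12}K_1,\qquad
M_2\rho^+_{12}M_1\,R_{12}=R_{12}\,M_1\rho^+_{12}M_2,\label{RE}\\
\rho^-_{13}\rho^-_{23}\,R_{12}=R_{12}\,\rho^-_{23}\rho^-_{13},\qquad
\rho^+_{23}\rho^+_{13}\,R_{12}=R_{12}\,\rho^+_{13}\rho^+_{23}.\label{YB}
\end{gather}
\end{lemma}

\begin{proof}
Put $u=u_1-\kappa$, $v=u_2-\kappa$ and $R=R_{12}$. From $[Y_1,Y_2]=0$ we get $[F_1,F_2]=[P-Q,F_1]$. Together with (\ref{Q}) and $F^t=-F$, this gives
\begin{align*}
R(u-F_1)(v-F_2)-(v-F_2)(u-F_1)R&=(u-v)[F_1,Q],\\
R(u-F_1)Q(v-F_2)-(v-F_2)Q(u-F_1)R&=-(u-v)(u+v+1)[F_1,Q].
\end{align*}
Moreover $(\rho^-_{12})^{-1}=1+Q/(u+v+1)$. Therefore
$$
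RK_1^{-1}(\rho_{12}^-)^{-1}K_2^{-1}=K_2^{-1}(\rho_{12}^-)^{-1}K_1^{-1}R,
$$
which is equivalent to the first identity in (\ref{RE}). For the second, $M^t=M$ gives $M_2QM_1=M_1QM_2$, and this operator commutes with $P$.

The identities (\ref{YB}) are trivial in case (A). In case (C), replace $u_3$ by $-u_3$ in the Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ and apply $t$ to the third factor. This gives the first identity. For the second, first move $R_{13}$ and $R_{23}$ to the opposite sides.
\end{proof}

On $U^{\otimes k}\otimes V$ define
\begin{align*}
\bK(u_1,\dots,u_k)&=K_1\,(\rho^-_{12}K_2)\,(\rho^-_{13}\rho^-_{23}K_3)\cdots(\rho^-_{1k}\cdots\rho^-_{k-1,k}K_k),\\
\bM(u_1,\dots,u_k)&=(M_k\rho^+_{k-1,k}\cdots\rho^+_{1k})\cdots(M_2\rho^+_{12})\,M_1,
\end{align*}
and put $\bT=\bM\bK$. By Lemma~\ref{exchange}, each of these operators $O$ satisfies
\begin{equation}\label{swap}
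O\,R_{a,a+1}=R_{a,a+1}\,O',
\end{equation}
where $O'$ is the same product with the labels $a$ and $a+1$ exchanged. If $u_a-u_{a+1}=1$, then $R_{a,a+1}=1-P_{a,a+1}$. In that case $O$ preserves the tensors that are alternating in the positions $a$ and $a+1$. We can therefore define the {\it transfer matrices}
$$
t_1(u)=\tr\bigl(MK(u)\bigr),\qquad
t_2(u)=\tr\bigl(\bT(u+1,u)\,\big|\,\textstyle\bigwedge^2U\bigr).
$$
They are rational in $u$. As functions of $M$ they are equivariant, of degrees $1$ and $2$.

\begin{lemma}\label{product}
Split the labels into two consecutive blocks $I$ and $I'$. Let $D\subset U^{\otimes I}$ be the whole space, or let it be $\bigwedge^2U$ when $I$ has two labels with parameters $(u+1,u)$. Choose $D'\subset U^{\otimes I'}$ in the same way. Then
$$
\tr(\bT\,|\,D\otimes D')=\phi\cdot\tr(\bT_I\,|\,D)\,\tr(\bT_{I'}\,|\,D'),
$$
where $\phi=1$ in case (A) and $\phi=\prod_{a\in I,\,b\in I'}(1-(u_a+u_b)^{-2})$ in case (C). For fixed $M$, all the operators $t_i(u)$ and $t_j(v)$ with $i,j\in\{1,2\}$ commute.
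\end{lemma}

\begin{proof}
We have $\bK=\bK_I\rho^-\bK_{I'}$ and $\bM=\bM_{I'}\rho^+\bM_I$. Here $\rho^-=\prod_{a\in I}\prod_{b\in I'}\rho^-_{ab}$ is taken in increasing order, and $\rho^+$ is the product of the $\rho^+_{ab}$ in the opposite order. By Lemma~\ref{exchange}, each of these six factors preserves $D\otimes U^{\otimes I'}$ and $U^{\otimes I}\otimes D'$.

Let $\pi$ and $\pi'$ be projections onto $D$ and $D'$. The entries of $\bM_{I'}$ are scalars, so it can be moved around the trace. The trace in question is then
$$
\tr\bigl(\rho^+\,(\bM_I\bK_I\pi)\,\rho^-\,(\bK_{I'}\bM_{I'}\pi')\bigr).
$$
In case (C), (\ref{Q}) gives
$$
\tr_a\bigl(\rho^+_{ab}A_a\rho^-_{ab}\bigr)=\bigl(1-(u_a+u_b)^{-2}\bigr)\tr A
$$
for any matrix $A$ whose entries act on the factors other than $a$ and $b$. Apply this repeatedly to a decomposable tensor $A$ on $U^{\otimes I}$, and extend by linearity. We obtain $\tr_I(\rho^+A\rho^-)=\phi\tr A$, and the formula follows.

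Now exchange the two blocks by repeated use of (\ref{swap}). For two blocks of size two, the intertwiner is $R_{23}R_{13}R_{24}R_{14}$. In every case it preserves $D\otimes D'$ by the Yang--Baxter equation, has scalar entries, and is invertible for generic $u-v$. Hence the trace on $D\otimes D'$ is unchanged. This gives $\phi\,t_i(u)t_j(v)=\phi\,t_j(v)t_i(u)$.
\end{proof}

The computation in the next proof follows Nazarov's treatment of the Brauer algebra \cite{N}.

\begin{lemma}\label{crossing}
\begin{itemize}
\item[(1)] The maps $M\mapsto t_1(u)$, as $u$ varies, span a space of dimension at most $r$.
\item[(2)] In case (C) we have $K(\frac12)^t=K(\frac12)$. Hence $K(\frac12)_1Q_{12}$ takes its values in $\bigwedge^2U\otimes V$.
\end{itemize}
\end{lemma}

\begin{proof}
The space in (1) is spanned by the maps $\tr(MX^k)$ with $0\le k<\#\Sigma$. This settles case (A).

In case (C), (\ref{Q}) gives $Y_2P=PX_1+1+Q$ and $Y_2Q=-X_1Q$. Putting $\Gamma=(u-Y_2)^{-1}$, we obtain
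$$
PK(u)_1=\Gamma P-\Gamma(1+Q)K(u)_1,\qquad \Gamma Q=-K(-u)_1Q .
$$
Multiply the first equation on the right by $Q$. Use that $\Gamma$ commutes with $X_1$, and that $2uK(u)K(-u)=K(-u)-K(u)$. The result is
\begin{equation}\label{cross}
K(u)^t-\frac{K(u)}{2u}=-f(u)K(-u),\qquad f(u)=1+\frac1{2u}+\tr K(u).
\end{equation}
Here $f(u)$ is a scalar by Schur's lemma.

Expanding (\ref{cross}) at infinity shows that $(X^k)^t-(-1)^kX^k$ is a linear combination of lower powers of $X$. Since $M^t=M$, the odd values of $k$ are redundant in the spanning set. As $\#\Sigma=2r-1$, this proves (1).

Combining (\ref{cross}) with its adjoint gives $f(u)f(-u)=1-1/(4u^2)$. The poles of $f$ are simple and lie exactly at $0$ and at the points of $\Sigma$; the residue at $c\in\Sigma$ is a ratio of dimensions. Hence $f(-c)=0$ for $c\in\Sigma$. Since $f(\infty)=1$, we have
$$
f(u)=\Bigl(1-\frac zu\Bigr)\prod_{c\in\Sigma}\frac{u+c}{u-c}
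$$
for some $z$. The residue at $0$ is $\frac12$ and $\#\Sigma$ is odd, so $z=\frac12$. As $\pm\frac12\notin\Sigma$, we may put $u=\frac12$ in (\ref{cross}) and obtain $K(\frac12)^t=K(\frac12)$. Finally, any self-adjoint $A$ satisfies $PA_1Q=-A_2Q=-A_1Q$.
\end{proof}

\section{Proof}

First we prove the cubic identity. The idea is to write one rational function in two ways, through $S^3U$ and through $\bigwedge^3U$. The two expressions have so few poles in common that the function must vanish.

\begin{proof}[Proof of Theorem~\ref{identity}]
For $\Symp_4$ the module $V$ is trivial and $r=1$. The eigenvalues of $M$ come in equal pairs, so $\tr M$ divides $\tr M^3$, and the theorem holds. In all other cases Section~3 applies.

Let $\mathcal L$ be the span of the maps $t_1(u)$. Let $\mathcal B$ be the span of the maps $t_1(u)t_1(v)$ and $t_2(u)$. Let $\mathcal I$ be the span of all products $LB$ with $L\in\mathcal L$ and $B\in\mathcal B$. By Lemmas~\ref{product} and \ref{crossing}, it suffices to show that $\tr M^3\in\mathcal I$. The leading terms at $u=\infty$ show that
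\begin{equation}\label{lead}
\tr M\in\mathcal L,\qquad(\tr M)^2,\ \tr M^2\in\mathcal B .
\end{equation}

From now on, $\bK$, $\bM$ and $\bT$ are taken at $(u_1,u_2,u_3)=(u+1,u,u-1)$. They preserve
$$
D_{12}=\textstyle\bigwedge^2U\otimes U\qquad\text{and}\qquad D_{23}=U\otimes\bigwedge^2U.
$$
The intersection of these subspaces is $\bigwedge^3U$, and their sum is the kernel of the symmetrizer $\sigma$. Let $T_-(u)$ be the trace of $\bT$ on $\bigwedge^3U$, and let $T_+(u)=\tr(\sigma\bT)$ be its trace on the quotient $S^3U$. Then
$$
T_+-T_-=\tr\bT-\tr(\bT\,|\,D_{12})-\tr(\bT\,|\,D_{23}).
$$
By Lemma~\ref{product}, each term on the right takes its values in $\mathcal I$. So $T_+$ and $T_-$ define the same rational function $T$ with values in the space of cubic maps modulo $\mathcal I$.

In case (C), $M_bQ_{ab}$ takes values alternating in the positions $a$ and $b$. Hence in both cases $\sigma\bM=M^{\otimes3}\sigma$, and
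\begin{equation}\label{Tplus}
T_+=\tr\bigl(M^{\otimes3}\sigma\bK\bigr).
\end{equation}
Let $\sigma_{ab}=\frac12(1+P_{ab})$ and $\bK_{ab}=K_a\rho^-_{ab}K_b$. Since $K_1\rho^-_{12}\rho^-_{13}$ preserves $D_{23}$, we have
\begin{equation}\label{two}
\sigma\bK=\sigma\,(\sigma_{12}\bK_{12})\,\rho^-_{13}\rho^-_{23}K_3
=\sigma K_1\rho^-_{12}\rho^-_{13}\,(\sigma_{23}\bK_{23}).
\end{equation}
The factors $\rho^\pm$ have poles only in case (C), and only at $u=0,\pm\frac12$. By fact (c), the three factors $K_a$ are regular at these points.

\medskip\noindent
{\bf Claim 1.} In case (C), $T_+$ is regular at $u=0$ and $u=\pm\frac12$.

At $u=-\frac12$, the residue of $\sigma_{12}\bK_{12}$ contains the factor $\sigma_{12}K(\frac12)_1Q_{12}$, which vanishes by Lemma~\ref{crossing}(2). At $u=\frac12$ the same argument applies to $\sigma_{23}\bK_{23}$. At $u=0$, the residue of $\sigma\bK$ begins with
$$
\sigma K(1)_1(1-Q_{12})Q_{13}=\sigma(1-P_{23})K(1)_1Q_{13}=0 .
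$$
The claim follows from (\ref{Tplus}) and (\ref{two}).

\medskip\noindent
{\bf Claim 2.} The poles of $T_+$ are simple and lie in $(\Sigma-1)\cup\{c_0,c_0+1\}$.

Exchanging the labels in (\ref{RE}) gives
$$
\sigma_{12}K(v+1)_1\rho^-_{12}K(v)_2=K(v)_2\rho^-_{12}K(v+1)_1\sigma_{12}.
$$
Let $c\in\Sigma$. By fact (b), $K(v+1)$ is regular at $v=c$. The left side shows that the residue at $v=c$ has its image in $S^2U\otimes V$. The right side shows that this image lies in $\ker(X_2-c)$. By Lemma~\ref{strings}(1), the residue vanishes unless $c=c_0$.

We apply this to (\ref{two}). At $u=c$, only $K_2$ is singular, and the pole cancels unless $c=c_0$. At $u=c+1$ with $c\ne c_0$, the factor $\sigma_{23}\bK_{23}$ is regular, so a pole can only come from $K_1$. At $u=c_0+1$, only $K_3$ is singular. At all remaining points, Claim~1 leaves only the simple poles of $K_1$, which lie in $\Sigma-1$.

\medskip\noindent
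{\bf Claim 3.} $T_-$ is regular at $u=c-1$ whenever $c\in\Sigma$ and $c-2\notin\Sigma$. In type II it is also regular at $u=c_0$.

At the first kind of point only $K_1$ is singular, and it is the leftmost factor of $\bK$. So the residue of $\bK$ on $\bigwedge^3U\otimes V$ has its image in $\bigwedge^3U\otimes V$ and in $\ker(X_1-c)$. It vanishes by Lemma~\ref{strings}(3).

At $u=c_0$ only $K_2$ is singular. Write $\bK=K_1\rho^-_{12}\rho^-_{13}\bK_{23}$. The residue of $\bK_{23}$ on $D_{23}\otimes V$ has its image in $D_{23}\otimes V$ and in $\ker(X_2-c_0)$. In type II we have $e_0-1\notin\cE$, so it vanishes by Lemma~\ref{strings}(2).

\medskip
By Claims 2 and 3 and fact (b), $T$ has at most two poles, and they are simple. They can lie only at $c_0$ and $c_0+1$ in type I, and only at $c_0-1$ and $c_0+1$ in type II. On the other hand, (\ref{Tplus}) gives
$$
T_+(u)=\frac{2\tr M^3+3\tr M\tr M^2+(\tr M)^3}{6}\,u^{-3}+O(u^{-4})
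$$
at infinity. A rational function with at most two simple poles and a zero of order three at infinity is zero. Hence $T=0$, and (\ref{lead}) gives $\tr M^3\in\mathcal I$.
\end{proof}

Next we prove the lower bound. We use Kn\"orrer's periodicity theorem \cite{Kn} in the following form. Let $f$ be a nonzero complex power series without constant term, and let $y,z$ be new variables. Then every reduced matrix factorization of $f+yz$ is isomorphic to the tensor product of a reduced factorization of $f$ with the factorization $(y,z)$. In particular, it has twice the size.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\lambda$ be a weight of $E$ that is maximal in the dominance order. The weight space $E_\lambda$ consists of highest weight vectors, so
\begin{equation}\label{iso}
\dim E\ge\dim E_\lambda\cdot\dim G(\lambda),
\end{equation}
with equality only if $E$ is a multiple of $G(\lambda)$.

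Let $M\in J$ be diagonal with entries $a_1,\dots,a_m$, each occurring twice in case (C). Then $M$ is fixed by the maximal torus, so $d(M)$ preserves $E_\lambda$. Divide the indices into blocks on which $\lambda_i$ is constant. Permutations within blocks lift to the Levi subgroup attached to $\lambda$, which acts on $E_\lambda$ by scalars. Hence the entries of $d(M)$ on $E_\lambda$ lie in the polynomial ring $\mathcal R$ of polynomials in $a$ that are symmetric in each block. They have no constant term, and the square of this matrix is a nonzero multiple of $\sum a_i^3$.

It follows that $\sum a_i^3$ lies in the square of the maximal ideal of $\mathcal R$ at the origin. If a block had three or more elements, its third power sum would be one of a set of free generators of $\mathcal R$, which is a contradiction. So there are $k$ blocks of size two and $s$ blocks of size one, with $2k+s=m$.

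For a block $\{a,a'\}$, take the generators $y=a+a'$ and $z=a^2-aa'+a'^2$. Then
$$
\sum a_i^3=y_1z_1+\dots+y_kz_k+x_1^3+\dots+x_s^3,
$$
where the $x_j$ are the variables of the blocks of size one. Apply Kn\"orrer's theorem $k$ times if $s>0$, and $k-1$ times if $s=0$. We get
\begin{equation}\label{top}
\dim E_\lambda\ge2^{k+\min(s,1)}.
\end{equation}

It remains to compare $\dim G(\lambda)$ with $\dim G(\delta_m)$. The bound on the block sizes says that $l_i-l_{i+2}\ge3$, and for $\delta_m$ these are all equalities. Put
$$
\Pi_h(\lambda)=\prod_{i=1}^{m-h}(l_i-l_{i+h}).
$$
By Weyl's formula, $\dim G(\lambda)$ is proportional to $\prod_h\Pi_h(\lambda)$ in case (A). In case (C) there is the extra factor $\prod_il_i\prod_{i<j}(l_i+l_j)$. This factor is smallest exactly at $\delta_m$, because $l_i(\lambda)\ge l_i(\delta_m)$ for all $i$.

For even $h$, each factor of $\Pi_h(\lambda)$ is at least $3h/2$, which is its value for $\delta_m$. For odd $h$, each factor is at least $(3h-1)/2$, and two consecutive factors have sum at least $3h$. For $\delta_m$ the factors, starting from $i=m-h$, are alternately $(3h-1)/2$ and $(3h+1)/2$. Hence $\Pi_h(\lambda)\ge\Pi_h(\delta_m)$ for all $h$. For $h=1$ we have more precisely
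$$
\Pi_1(\lambda)\ge2^{k+s-1},\qquad\Pi_1(\delta_m)=2^{r-1}.
$$
Since $r=k+\lceil s/2\rceil$, we conclude that $\dim G(\lambda)\ge2^{\lfloor s/2\rfloor}\dim G(\delta_m)$. With (\ref{iso}) and (\ref{top}) this gives
$$
\dim E\ge2^{k+\lfloor s/2\rfloor+\min(s,1)}\dim G(\delta_m)\ge2^r\dim G(\delta_m).
$$

Suppose that equality holds. Then $E$ is a multiple of $G(\lambda)$, and in case (C) we have $\lambda=\delta_m$. In case (A), equality for $\Pi_2$ gives $l_i-l_{i+2}=3$ for all $i$, and for even $m$ we also have $s=0$. Up to a power of the determinant, this leaves only $G(\delta_m)$ and its dual.
\end{proof}

Finally we turn to square ice. The first step below derives the wheel condition from the cubic form; wheel conditions are obtained from geometry in a similar spirit in \cite{Zh}. The induction that follows it is the one used in \cite{St,DZ}.

\begin{proof}[Proof of Theorem~\ref{ice}]
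(1) Let $g=\diag(z,\omega z,\omega^2z,z_4,\dots,z_{2n})$ and $M=e_{12}+e_{23}+e_{31}$. Then $gMg^{-1}=\omega^{-1}M$, so $\gamma g$ commutes with $d(M)$. Since $\tr M^3=3$, the operator $d(M)$ is an isomorphism from $E_0$ to $E_1$. Hence $\chi_E(g)=0$. This is the wheel condition.

We show by induction on $n$ that a symmetric polynomial $\psi$ in $2n$ variables, of degree less than $n$ in each and satisfying the wheel condition, is a multiple of $Z_n$. The case $n=1$ is trivial. For $n\ge2$, the wheel condition gives
\begin{equation}\label{rec}
\psi(\omega y,y,z_3,\dots,z_{2n})=\prod_{j=3}^{2n}(z_j-\omega^2y)\cdot\psi'(z_3,\dots,z_{2n}).
\end{equation}
The quotient $\psi'$ is independent of $y$, because the left side has degree at most $2n-2$ in $y$. It satisfies the same hypotheses for $n-1$, so $\psi'=bZ_{n-1}$ for a constant $b$.

In $Z_n$, the substitution $x_1=\omega y_1$ forces $a_{11}=1$. The weights in the rest of the first row and column multiply to
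$$
\prod_{i>1}(x_i-\omega^2y_1)(y_i-\omega^2y_1).
$$
Thus $Z_n$ satisfies (\ref{rec}) with quotient $Z_{n-1}$. By symmetry in $y$, the difference $\psi-bZ_n$ vanishes at $x_1=\omega y_j$ for all $j$. Its degree in $x_1$ is less than $n$, so it is zero.

By (\ref{charS}), this applies to the Schur polynomial $\psi=s_{\delta_{2n}}$. Comparing the coefficients of $y^{2n-2}$ in (\ref{rec}) gives $\psi'=s_{\delta_{2n-2}}$. So $b=1$ by induction, and $\chi_S=(1-\omega)^nZ_n$.

\medskip
(2) Let $\mathfrak n$ be the space of strictly upper triangular matrices, of dimension $2n^2-n$. By Spaltenstein's theorem \cite{Sp}, a nilpotent conjugacy class meets $\mathfrak n$ in half its dimension. The square-zero matrices of rank $k$ form a class of dimension $2k(2n-k)\le2n^2$. So the square-zero cone in $\mathfrak n$ has dimension at most $n^2$, and a general subspace $\mathfrak s'\subset\mathfrak n$ of dimension $n^2-n$ meets it only in $0$. The space
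$$
\mathfrak s=\mathfrak s'\oplus\{\diag(a_1,-a_1,\dots,a_n,-a_n)\}
$$
has the required properties.

Now let $\mathfrak s$ be any such subspace. Then $d^2=0$ on $C=E\otimes\Comp[\mathfrak s]$. Differentiating $d(M)^2=\tr M^3$ on $J$ shows that every entry of $M^2$ acts null-homotopically on $C$. These entries have no common zero on $\mathfrak s\setminus\{0\}$, so $H$ is finite-dimensional.

The rule $(\gamma\psi)(M)=\gamma\,\psi(\omega^{-1}M)$ defines an automorphism of the complex $C$. Tensor $C$ with the Koszul resolution $\bigwedge\mathfrak s^*\otimes\Comp[\mathfrak s]$ of the origin. Since $d(0)=0$, the resulting complex has homology $E$. It also has a finite $\gamma$-stable filtration whose quotients have homology $\bigwedge^k\mathfrak s^*\otimes H$, with parity shifted by $k$. Supertraces on homology are additive, and $\gamma$ acts on $\mathfrak s^*$ by $\omega^{-1}$. This gives
$$
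\str(\gamma\,|\,E)=(1-\omega^{-1})^{n^2}\str(\gamma\,|\,H).
$$
For $E=S$, part (1) and (\ref{Zone}) show that the left side has absolute value $3^{n^2/2}\,\#\ASM_n$. As $|1-\omega^{-1}|=\sqrt3$, the proof is complete.
\end{proof}

\section{Discussion}

Theorem~\ref{identity} covers all the general linear and symplectic modules in Okada's formulae for ASMs and their symmetry classes. It does not cover the orthogonal ones, in particular the spin module that occurs for vertically and horizontally symmetric ASMs of order $4n+1$. The exponents $\pm\frac12,\pm\frac52,\pm\frac72,\dots$ of that module again form two arithmetic progressions of difference $3$. We therefore expect it to carry a factorization of $\tr M^3$ on symmetric matrices. In that case, however, the poles of $K(u)$ meet those of $\rho^\pm$, and we have not proved the statement.

Our link between the factorization $S$ and square ice is an identity of characters. It would be interesting to lift it to a decomposition of $S$, or of the homology $H$, into pieces indexed by individual ASMs. This might also lead to the bijections that Okada asked for, which we do not construct.

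Finally, the lower bound uses equivariance in an essential way. We do not know whether $\tr M^3$ has a smaller factorization without symmetry.

\end{document}
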